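\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,url}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\al}{\textup{al}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
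\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A Bianchi newform and its QM surface]{On a Bianchi newform of level $(175)$
and its abelian surface with quaternionic multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona, Demb\'el\'e, Pacetti, Schembri, and Voight related a rational Bianchi
newform over $\QQ(\sqrt{-7})$ to a classical newform of level $1225$ and to a
genus~$2$ curve with quaternionic multiplication. We give a proof of their
theorem that can be checked by hand, starting from the table of rational
newforms and the Hecke eigenvalues above $2$ and $3$. Our curve has two-digit
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A classical newform $f$ of weight $2$ with Hecke field $M_f$ determines, by
Eichler and Shimura, an isogeny class of abelian varieties $A_f$ over $\QQ$, of
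dimension $[M_f:\QQ]$ and with endomorphism algebra $M_f$. Over an imaginary
quadratic field there is only a conjecture \cite[Conjecture~3]{Taylor}. It
predicts that a rational Bianchi newform of weight $2$ belongs either to an
elliptic curve or to an abelian surface with quaternionic multiplication (QM).
Cremona \cite{Cremona} found the second case among base-change forms, and
Schembri \cite{Schembri} among forms that are not twists of base change.

Cremona--Demb\'el\'e--Pacetti--Schembri--Voight \cite{CDPSV} discovered an
example that becomes a base change after twisting by a character of order $8$.
We give a new proof of their main theorem. Throughout, $\End$ denotes
endomorphisms over the base field.

\begin{theoremA}
Let $K=\QQ(\sqrt{-7})$, and let $F$ be the Bianchi newform
\textup{\textsf{2.0.7.1-30625.1-c}} of the LMFDB, which has weight $2$, level
$(175)$, trivial character, and rational eigenvalues.
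\begin{enumerate}
\item We have $F=f_K\otimes\psi$, where $\psi$ has order $8$ and conductor
$(5\sqrt{-7})$, and $f_K$ is the base change of a classical newform $f$ of
weight $2$ and level $1225$. The character of $f$ has order $4$ and conductor
$35$, and $M_f=\QQ(\zeta_{24})$.
\item Let $X_F$ be the genus $2$ curve over $K$ given by \eqref{eqn:P}, and
$J_F$ its Jacobian. Every geometric endomorphism of $J_F$ is defined over $K$,
and $\End(J_F)$ is a maximal order in the quaternion algebra of discriminant
$15$. For every prime $\frakq\nmid35$,
\[ L_\frakq(X_F,T)=L_\frakq(J_F,T)=L_\frakq(F,T)^2. \]
\item The quadratic twist $G=F\otimes\psi^4$ is
\textup{\textsf{2.0.7.1-30625.1-e}}; let $J_G$ be the twist of $J_F$ by
$\psi^4$. The eightfold $A_f$ can be chosen in its isogeny class so that
$\End(A_f)=\ZZ[\zeta_{24}]$ and so that, relative to an automorphism of
$(A_f)_K$ of order $8$,
\[ (A_f)_K^{(\psi)}\sim J_F^2\times J_G^2\quad\text{over $K$}. \]
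\end{enumerate}
\end{theoremA}

In (c) we have made explicit two choices, of the variety and of the
automorphism, which the statement in \cite{CDPSV} leaves unspecified. Both
matter: see Remarks~\ref{rmk:aut} and~\ref{rmk:optimal}.

The proof in \cite{CDPSV} rests on several machine computations. It decomposes a
$56$-dimensional space of classical newforms, and computes a Brauer class and a
descent obstruction. It builds a curve with coefficients of about forty digits
from Igusa invariants on a Shimura curve. It then applies the $2$-adic
Faltings--Serre method, using tables of sextic fields and class field theory
over a field of degree $12$.

We need none of these computations, and we use no modularity theorem. The form
$f$ is obtained from $F$ by quadratic descent. The QM comes from one Richelot
isogeny and its Galois conjugate. To compare $f$ with the curve we work at the
prime $5$, where the quaternion algebra ramifies. Both Galois representations
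are then residually reducible, so the comparison is governed by the units of
$\QQ(\zeta_{35})$, and the primes $2$ and $3$ suffice to decide it.

The tools are known ones. Recognizing a twisted base change from its Galois
conjugate is mentioned in a remark in \cite[\S6]{CDPSV}. Twisting operators are
due to Shimura \cite{Shimura} and Ribet \cite{Ribet80}. Bending \cite{Bending}
used Richelot isogenies to exhibit $\sqrt2$-multiplication and QM.
Proposition~\ref{prop:rigid} adapts an argument of Bella\"iche--Chenevier
\cite{BC}, in the form given by Calegari \cite[\S3]{Calegari}. We found our
equation by starting from the moduli point in \cite[\S7]{CDPSV} and the
description of the quaternionic locus by Lin--Yang \cite{LinYang}; its
verification uses neither.

\subsection*{Contents}
Section~\ref{sec:char} fixes characters and states the data we use about $F$.
Section~\ref{sec:f} proves part (a). We study the curve in
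Section~\ref{sec:curve} and match it with $F$ in Section~\ref{sec:compare},
proving (b). Part (c) is deduced in Section~\ref{sec:twist}.

\section{Characters and Hecke data}\label{sec:char}

Write $\tau$, or a bar, for the nontrivial automorphism of $K$, and $\chi_d$ for
the quadratic Dirichlet character of discriminant $d$. We identify Dirichlet and
ray class characters with Galois characters by means of arithmetic Frobenius
elements.

Choose a character $\psi_5$ of order $8$ of
$(\calO_K/5)^\times=\FF_{25}^\times$, and let $\psi_7$ be the quadratic
character modulo $\sqrt{-7}$. Both are odd and $K$ has class number one, so
$\psi((x))=\psi_5(x)\psi_7(x)$ defines a character of order $8$ and conductor
$(5\sqrt{-7})$. For integers $n$ put $\eps(n)=\psi((n))$. Then $\eps$ is even,
of order $4$ and conductor $35$, and $\eps^2=\chi_5$. In particular
$\eps(2),\eps(3)\in\{\pm i\}$. Since $\tau$ acts on $\FF_{25}$ as the fifth
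power,
\[ \tau(\psi)=\psi^5,\qquad \eps\circ\Nm=\psi^{-2},\qquad
\psi^4=\chi_5\circ\Nm. \]

The form $F$ is specified by a label in the LMFDB \cite{LMFDB}, so any proof
must start from its tables. We use two facts.
\begin{itemize}
\item Exactly two rational newforms of level $(7)$, $(35)$, or $(175)$ are not
base change, namely \textsf{30625.1-c} and \textsf{30625.1-e}.
\item For a suitable naming $\frakp,\bar\frakp$ of the primes above $2$,
\begin{equation}\label{eqn:data}
a_\frakp(F)=-1,\qquad a_{\bar\frakp}(F)=1,\qquad a_{(3)}(F)=3.
\end{equation}
\end{itemize}

\begin{remark}
We quote the list at level $(175)$ and the eigenvalues above $2$ as reported in
\cite[\S\S6--8]{CDPSV}. The entry $a_{(3)}(F)$ is not printed there, and we
recovered it from the numerical output of that paper rather than reading it in
the database: the table of inner twists forces $a_{(3)}(F)\in\{6,3,-6\}$, and
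the value is odd because the sextic describing the mod $2$ representation has no
root in $\FF_9$. Only the table entry itself enters our proof.
\end{remark}

Both $\tau(F)$ and $G=F\otimes\psi^4$ are rational newforms with trivial
character and level $(7)$, $(35)$, or $(175)$, because $\psi^4$ has conductor
$(5)$. Both have $(a_\frakp,a_{\bar\frakp})=(1,-1)$, so neither is $F$ or a base
change. Hence both are \textsf{30625.1-e}, and
\begin{equation}\label{eqn:tauF}
\tau(F)=F\otimes\psi^4.
\end{equation}

Let $\Gamma$ be the Galois group of the maximal extension of $\QQ$ unramified
outside $\{5,7,\infty\}$. For a character $\eta$ of $\Gamma$ we write $\eta(p)$
for $\eta(\Frob_p)$.

\begin{lemma}\label{lem:char}
\leavevmode
\begin{enumerate}
\item The group $(\ZZ/35\ZZ)^\times$ is generated by $2$ and $3$, and
$\langle3\rangle$ has index $2$.
\item A continuous character $\eta$ of $\Gamma$ with $\eta(3)^{24}=1$ factors
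through $(\ZZ/35\ZZ)^\times$.
\item If $\eta$ is a character modulo $35$ and $\eta(2)$ has order $6$, then its
$5$-component has order $2$ and its $7$-component has order divisible by $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a direct check. For (b), the abelianization of $\Gamma$ is
$\ZZ_5^\times\times\ZZ_7^\times$. As $3$ is a primitive root modulo $25$ and
$49$, the element $3^{24}$ topologically generates the kernel of reduction
modulo $35$. Part (c) holds because $2$ has order $4$ modulo $5$ and order $3$
modulo $7$.
\end{proof}

\section{Descent to a classical newform}\label{sec:f}

We use quadratic base change \cite{Langlands} in the following form. A cuspidal
automorphic representation of $\GL_2$ over $K$ fixed by $\tau$ is the base
change of one over $\QQ$, unique up to twist by $\chi_{-7}$; at each place, base
change restricts the Langlands parameter. Let $\sigma_n$ be the automorphism
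$\zeta_{24}\mapsto\zeta_{24}^n$ of $\QQ(\zeta_{24})=\QQ(\zeta_8,\sqrt3)$.

\begin{proposition}\label{prop:f}
There is a newform $f=\sum a_nq^n$ of weight $2$ and character $\eps$, with
level $N\mid1225$, such that $F=f_K\otimes\psi$. It satisfies
\begin{equation}\label{eqn:a23}
a_2^2=\eps(2),\qquad a_3^2=3\eps(3).
\end{equation}
It has no CM, its Hecke field is $\QQ(\zeta_{24})$, and
$\sigma_5(f)=f\otimes\chi_{-35}$, $\sigma_{17}(f)=f\otimes\chi_{-7}$.
\end{proposition}

\begin{proof}
By \eqref{eqn:tauF}, the form $F\otimes\psi^{-1}$ is fixed by $\tau$, so it
descends. Its archimedean parameter
$z\mapsto\operatorname{diag}(z/|z|,\bar z/|z|)$ has only one extension to the
real Weil group, that of the weight $2$ discrete series. Thus the descent is a
newform $f$ of weight $2$. Its character is $\eps$ or $\eps\chi_{-7}$ and is
even, so it is $\eps$.

At $(5)$ and $(\sqrt{-7})$ the parameter of $F$ has conductor exponent $2$ and
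unramified determinant, so it is tame. Since $\psi$ and $K/\QQ$ are also tame,
$f$ is tame at $5$ and $7$. It is unramified elsewhere, so $N\mid1225$.

The base change formulas and \eqref{eqn:data} give $a_2=-\psi(\frakp)^{-1}$ and
$a_3^2-6\eps(3)=3\eps(3)^{-1}=-3\eps(3)$. This proves \eqref{eqn:a23}, and hence
$\QQ(a_2,a_3)=\QQ(\zeta_{24})$. The only possible CM discriminants are $-7$ and
$-35$, which are excluded by $a_3\neq0$ and $a_2\neq0$.

Let $\sigma$ be an automorphism of $\CC$, with $\sigma(\zeta_8)=\zeta_8^n$. Then
$\sigma(f)$ and $f\otimes\eps^{(n-1)/2}$ have the same base change
$F\otimes\psi^{-n}$. So $\sigma(f)=f\otimes\chi$ for a character $\chi$ modulo
$35$. By Lemma~\ref{lem:char}(a), $\chi$ is determined by the two values
$\chi(p)=\sigma(a_p)/a_p$ for $p=2,3$. If $\sigma$ fixes $\zeta_{24}$ then
$\chi=1$, so $M_f=\QQ(\zeta_{24})$. Finally, $\sigma_5$ negates $\zeta_8$ and
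$\sqrt3$, while $\sigma_{17}$ fixes $\zeta_8$ and negates $\sqrt3$. The
resulting pairs $(\chi(2),\chi(3))$ are $(-1,1)$ and $(1,-1)$, those of
$\chi_{-35}$ and $\chi_{-7}$.
\end{proof}

Suppose that $\sigma$ is an involution of the Hecke field of a weight $2$
newform $f$ without CM, and that $\sigma(f)=f\otimes\chi_d$. Shimura's twisting
operator (\cite{Shimura}, \cite[\S5]{Ribet80}) is a geometric endomorphism
$\xi_d$ of $A_f$, up to isogeny, with
\begin{equation}\label{eqn:xi}
\xi_d^2=d,\qquad \xi_d\,m=\sigma(m)\,\xi_d\quad(m\in M_f),\qquad
{}^g\xi_d=\chi_d(g)\,\xi_d\quad(g\in\Gal_\QQ).
\end{equation}
On cusp forms it is twisting by $\chi_d$, multiplied by the Gauss sum $\sqrt d$.

Fix an embedding $\QQ^\al\hookrightarrow\QQ_5^\al$. Put $W=\ZZ_5[\zeta_{24}]$,
with residue field $k=\FF_{25}$. The corresponding summand $V$ of $V_5A_f$ is a
representation $\rho_f$ of $\Gamma$, of dimension $2$ over $W[1/5]$, on which
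$\Frob_p$ has characteristic polynomial $T^2-a_pT+p\eps(p)$. The ratio $r$ of
the two eigenvalues satisfies $r+2+r^{-1}=a_p^2/(p\eps(p))$. By \eqref{eqn:a23}
this is $1$ for $p=3$, and it is $1/2\equiv3\pmod5$ for $p=2$. Thus
\begin{equation}\label{eqn:ratios}
\text{$r$ has order $3$ if $p=3$,}\qquad
\text{$r$ has order $6$ modulo $5$ if $p=2$.}
\end{equation}

\begin{proposition}\label{prop:level}
The representation $\rho_f$ is residually reducible, and $N=1225$.
\end{proposition}

\begin{proof}
Since $\sigma_5$ fixes the primes above $5$, the operator $\xi=\xi_{-35}$ acts
semilinearly on $V$. Choose a $\Gamma$-stable $W$-lattice $\Lambda_0$ and put
$\Lambda=\Lambda_0+\xi\Lambda_0$. By \eqref{eqn:xi},
\[ \Lambda\supseteq\xi\Lambda\supseteq\xi^2\Lambda=5\Lambda \]
are $\Gamma$-stable $W$-lattices, and the two inclusions have the same index. So
$\xi\Lambda/5\Lambda$ is a stable line in $\Lambda/5\Lambda$.

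The level is divisible by the conductor $35$ of $\eps$. Suppose that
$p\in\{5,7\}$ divides $N$ exactly once. Then inertia acts in the parameter of
$f$ at $p$ through $1\oplus\eps$. If $p=5$, it acts for $f\otimes\chi_{-35}$
through $\eps^2\oplus\eps^3$, so this form has level divisible by $25$; but it
is $\sigma_5(f)$, which has level $N$. If $p=7$, local-global compatibility
\cite{Carayol} shows that the ratio of the two residual characters of $\rho_f$
has order $2$ on inertia at $7$. This contradicts \eqref{eqn:ratios} and
Lemma~\ref{lem:char}(b),(c).
\end{proof}

This proves Theorem~A(a).

\section{A genus 2 curve with small coefficients}\label{sec:curve}

Choose $s=\sqrt{-7}$ so that $w=(1+s)/2$ generates $\frakp$; thus $w+\bar w=1$
and $w\bar w=2$. Let $X=X_F$ be the curve $y^2=P(x)$, where
\begin{equation}\label{eqn:P}
\begin{aligned}
P(x)={}&(29-5s)x^6+(61+3s)x^5-(50+5s)x^4+(50-30s)x^3\\
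&+(35+10s)x^2-(14+18s)x-(14+10s),
\end{aligned}
\end{equation}
and let $J=\Jac(X)$. The endomorphisms of $J$ come from a symmetry and a
factorization of~$P$.

For the symmetry, expand about $w^2$:
\begin{align*}
P(t+w^2)={}&(29-5s)t^6-(95-135s)t^5-(1130+565s)t^4+5400t^3\\
&-5(1130-565s)t^2-25(95+135s)t+125(29+5s).
\end{align*}
This displays the identity $t^6\bar P(5/t+\bar w^2)=125P(t+w^2)$. Hence
\begin{equation}\label{eqn:phi}
\phi(x,y)=\left(\frac{\bar w^2x+1}{x-w^2},\ \frac{5\sqrt5\,y}{(x-w^2)^3}\right)
\end{equation}
is an isomorphism from $X$ to $\tau(X)$, and $\tau(X)$ is the quadratic twist of
$X$ by $\psi^4$.

For the factorization, let $L=K(u)$, where $u^3-7u+14=0$. This cubic has
discriminant $-5\cdot28^2$, so its Galois group over $K$ is $S_3$. Put $v=2s/u$.
Then $1,u,v$ is a basis of $L$, with traces $3,0,s$ and with $u^2=7+sv$,
$v^2=2u+sv$. Define
\[ c=w^2u+\bar wv,\qquad a=c+1,\qquad
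b=\tfrac14\bigl((13s-19)+(s-11)u+(1-7s)v\bigr). \]
Write $e^\#=\Nm_{L/K}(e)/e$ for the product of the two other conjugates of
$e\in L^\times$. One computes
\begin{gather*}
c^\#=(14-2s)+(4-2s)u+\tfrac12(21+s)v,\qquad a^\#=c^\#-c+\tfrac12(9+s),\\
b^\#=(3s-47)+(6s-16)u-(2s+29)v,
\end{gather*}
and multiplying out gives
\begin{equation}\label{eqn:norm}
P(x)=\Nm_{L/K}(ax^2+bx+c),\qquad b^\#=\bar w^2a^\#+w^2c^\#.
\end{equation}

\begin{proposition}\label{prop:QM}
The sextic $P$ has discriminant $-2^{14}5^{21}7^2$. The ring $\End(J)$ contains
a maximal order $\calO$ of the quaternion algebra $B$ of discriminant $15$.
\end{proposition}

\begin{proof}
Let $Q_1,Q_2,Q_3$ be the conjugates of $ax^2+bx+c$, and let $\delta$ be their
determinant in the basis $1,x,x^2$. The basis $1,u,v$ has discriminant $560$,
which gives $\delta^2=3500w^6\neq0$. For $(i,j,l)$ a cyclic permutation of
$(1,2,3)$ put
\[ H_i=Q_j'Q_l-Q_jQ_l',\qquad Q_i^*(x)=(wx)^2\,Q_i\bigl(\bar w/(wx)\bigr). \]
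Thus the $Q_i^*$ are the conjugates of $w^2cx^2+2bx+\bar w^2a$.

The discriminant is a nondegenerate quadratic form on the space of quadratics,
and $H_i$ is orthogonal to $Q_j$ and $Q_l$. The second identity in
\eqref{eqn:norm} says that $Q_i^*$ is too. Hence $H_i=\kappa_iQ_i^*$ for scalars
$\kappa_i$. The $H_i$ have determinant $-2\delta^2$ and the $Q_i^*$ have
determinant $-8\delta$, so $\kappa_1\kappa_2\kappa_3=\delta/4$. Moreover
$\Res(Q_j,Q_l)=\frac14\disc H_i=\kappa_i^2\disc Q_i$, and
$b^2-4ac=5\bigl(-(8+s)-(2+4s)u+(7+2s)v\bigr)$ has norm $-12500\bar w^4$.
Therefore
\[ \disc P=(\delta/4)^4\Nm(b^2-4ac)^3=-2^{14}5^{21}7^2. \]

Record a homomorphism between Jacobians by the matrix of its pullback on the
column $(x\,dx/y,\ dx/y)^{\mathsf t}$. This is faithful, multiplicative, and
Galois equivariant. Richelot's isogeny, from $J$ to the Jacobian of
$X'\colon\delta y^2=H_1H_2H_3$, has the identity matrix (\cite{BostMestre}; see
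\cite[\S3]{Bending}). Here $X'$ is the curve $4y^2=Q_1^*Q_2^*Q_3^*$, which maps
isomorphically to $X$ by $(x,y)\mapsto(\bar w/(wx),-2y/(wx)^3)$. Let $\beta$ be
the composite endomorphism of $J$, and put $\alpha=-\phi^{-1}\tau(\beta)\phi$.
The matrix of $\phi$ is a scalar multiple of
$\left(\begin{smallmatrix}\bar w^2&1\\1&-w^2\end{smallmatrix}\right)$, and we
find
\[ \beta=\begin{pmatrix}0&\bar w\\w&0\end{pmatrix},\qquad
\alpha=\begin{pmatrix}1&1\\1&-1\end{pmatrix}. \]
So $\alpha$ and $\beta$ are defined over $K$, with $\alpha^2=\beta^2=2$ and
$\alpha\beta+\beta\alpha=1$. The elements $\alpha-\beta$ and $\alpha+\beta$
anticommute and have squares $3$ and $5$, so they generate $B=(3,5)_\QQ$. The
order $\calO=\ZZ[\alpha,\beta]$ has reduced discriminant $4\cdot2\cdot2-1=15$,
so it is maximal.
\end{proof}

The Tate module $V_5J$ has dimension one over the division algebra
$B_5=B\otimes\QQ_5$, and $\Gal_K$ acts through the opposite algebra. Hence
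$V_5J\otimes\QQ_5^\al\simeq\rho_J\oplus\rho_J$ for a two-dimensional
representation $\rho_J$, whose determinant is the cyclotomic character
\cite{Ohta}. The image is compact, so it lies in the maximal order of this
division algebra, whose residue ring is commutative. Therefore \emph{$\rho_J$ is
residually reducible}.

\begin{proposition}\label{prop:J}
\leavevmode
\begin{enumerate}
\item The surface $J$ has good reduction at all $\frakq\nmid35$.
\item We have $\tr\rho_J(\Frob_\frakp)=-1$ and $\tr\rho_J(\Frob_{(3)})=3$.
\item We have $\End(J_{K^\al})=\calO$, and $\rho_J$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
By the discriminant, $X$ has good reduction away from $70$. In $K_\frakp=\QQ_2$
we have $s\equiv11\pmod{32}$, so with $h=2z^2+3z+1$,
\[ \tfrac14P(2z)\equiv4z^4+z^2+6z+1\equiv h^2+4(z^3+z^2)\pmod8. \]
The substitution $x=2z$, $y=4Y+2h$ thus gives a smooth affine model over $\ZZ_2$
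with reduction
\[ E\colon Y^2+(z+1)Y=z^3+z^2, \]
an elliptic curve with $4$ points over $\FF_2$. So $E$ is a component of
multiplicity one in the special fibre of a proper regular model. By Raynaud's
theorem \cite[9.5/4]{BLR}, $\Pic^0$ of this fibre is the identity component of
the special fibre of the N\'eron model. The inertia invariants of $V_5J$
therefore surject onto $V_5E$. They form a nonzero $B_5$-subspace, so they are
all of $V_5J$. Thus $J$ has good reduction at $\frakp$, and
$\rho_J(\Frob_\frakp)$ has characteristic polynomial $T^2+T+2$. Good reduction
at $\bar\frakp$ follows from \eqref{eqn:phi}.

Over $\FF_9=\FF_3(s)$ we have
\[ P=(s-1)x^6+x^5+(1+s)x^4-x^3+(s-1)x^2+x+1-s. \]
The nonzero squares are $\pm1,\pm s$. The value $P(x)$ is one of these for
$x=\pm1-s$; the other seven values and the leading coefficient are nonsquares.
Hence $4=\#X(\FF_9)=10-2\tr\rho_J(\Frob_{(3)})$, which completes (a) and (b).

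If the geometric endomorphism algebra were larger than $B$, then $J$ would be
geometrically isogenous to the square of a CM elliptic curve. The reduction at
$\frakp$ is ordinary with Frobenius field $K$, so the CM field would be $K$. The
centre of the algebra would then act on differentials by scalars in $K$, so all
endomorphisms would be defined over $K$, and $K(J[2])/K$ would be abelian. But
$K(J[2])$ is the splitting field of $P$, which contains $c/a$ and hence $L$. So
the algebra is $B$. Now (c) follows from the maximality of $\calO$ and from
Faltings' theorem \cite{Faltings} that $V_5J$ is semisimple with commutant
$\End(J)\otimes\QQ_5$.
\end{proof}

\section{Comparison of the Galois representations}\label{sec:compare}

\begin{lemma}\label{lem:H1}
Let $\eta\colon(\ZZ/35\ZZ)^\times\to k^\times$ be a character such that
$\eta(2)$ has order $6$. Then $H^1(\Gamma,k(\eta))$ has dimension $1$ if $\eta$
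is odd, and is zero if $\eta$ is even.
\end{lemma}

\begin{proof}
The field $\QQ(\zeta_{35})$ has degree prime to $5$ and class number one
\cite[Theorem~11.1]{Washington}. Let $\omega$ be the mod $5$ cyclotomic
character. Restriction and Kummer theory identify $H^1(\Gamma,k(\eta))$ with the
$\omega\eta^{-1}$-eigenspace of $\ZZ[\zeta_{35},1/35]^\times\otimes k$. By
Lemma~\ref{lem:char}(c), $\omega\eta^{-1}$ is ramified at both $5$ and $7$. So
it occurs neither in $\mu_5$ nor in the permutation module on the primes above
$35$. By Dirichlet's unit theorem, it occurs in the units modulo torsion once if
it is even, and not at all if it is odd.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\rho\colon\Gamma\to\GL_2(\QQ_5^\al)$ be continuous and residually
reducible. If $\rho$ and $\rho_f$ have the same characteristic polynomials at
$\Frob_2$ and $\Frob_3$, then $\tr\rho=\tr\rho_f$.
\end{proposition}

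\begin{proof}
The eigenvalues of $\Frob_3$ are $\lambda=a_3\zeta_6$ and
$\lambda'=a_3\zeta_6^{-1}$. They lie in $W^\times$ and are distinct modulo $5$.
For each representation, label the residual characters $\theta,\theta'$ so that
$\theta(3)\equiv\lambda$ and $\theta'(3)\equiv\lambda'$. By
Lemma~\ref{lem:char}(b) they are $k$-valued characters modulo $35$. By
Lemma~\ref{lem:char}(a), the values of $\theta(2)$ for the two representations
have ratio $\pm1$; by \eqref{eqn:ratios}, this ratio has order $1$ or $6$. So
the two representations have the same $\theta$, and likewise the same $\theta'$.
Put $\eta=\theta/\theta'$.

Let $R$ be the $W$-subalgebra of $W\times\QQ_5^\al$ generated by the pairs
$(\tr\rho_f(g),\tr\rho(g))$. It is finite over $W$, and by the preceding
paragraph it is local with residue field $k$. We will show that its maximal
ideal $\frakm$ is principal.

Choose bases in which $\Frob_3$ acts as
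$\operatorname{diag}(\lambda,\lambda')$, and write
\[ (\rho_f(g),\rho(g))=\begin{pmatrix}A_g&B_g\\C_g&D_g\end{pmatrix}. \]
The traces of $g$ and $g\Frob_3$ show that $A_g,D_g\in R$, with residues
$\theta(g),\theta'(g)$. Hence $B_gC_h=A_{gh}-A_gA_h\in\frakm$. Let $\mathcal B$
and $\mathcal C$ be the $R$-modules spanned by the $B_g$ and by the $C_g$; they
are finitely generated because $\Gamma$ is compact. Put
$I=\mathcal B\mathcal C\subseteq\frakm$.

\emph{The ideal $I$ is principal.} An $R$-linear map $l\colon\mathcal B\to k$
gives a cocycle $g\mapsto l(B_g)/\theta'(g)$ with values in $k(\eta)$, vanishing
at $\Frob_3$. As $\eta(3)\neq1$, the only coboundary vanishing at $\Frob_3$ is
zero. Thus $\Hom_R(\mathcal B,k)$ embeds in $H^1(\Gamma,k(\eta))$, and
$\mathcal B$ is cyclic by Lemma~\ref{lem:H1} and Nakayama's lemma. The same
argument with $\eta^{-1}$ applies to $\mathcal C$.

\emph{The ideal $I$ is $\frakm$.} Modulo $I$, the functions $A$ and $D$ are
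characters. Their quotient sends $\Frob_3$ to a cube root of unity. By
Lemma~\ref{lem:char}(b) it has order dividing $24$, so it is the Teichm\"uller
lift of $\eta$. Its value at $\Frob_2$ is therefore $\zeta_6^{\pm1}$, and
computing $\tr^2/\det$ at $\Frob_2$ gives
\[ \tfrac12=\zeta_6+2+\zeta_6^{-1}=3\quad\text{in }R/I. \]
So $5\in I$, and $R/I$ is a $k$-algebra. Now $A$ and $D$ send $\Frob_3$ into
$k^\times$. By Lemma~\ref{lem:char}(b) again, all their values are $24$th roots
of unity, hence lie in $k^\times$. Since $R$ is generated by traces, $R/I=k$.

Thus $R$ is a noetherian local ring containing $W$ with principal maximal ideal,
and so is a discrete valuation ring. The first projection $R\to W$ has a
nonmaximal prime as kernel, so it is injective. As $R$ contains the diagonal
copy of $W$, it equals that copy.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{A(b)}]
By \eqref{eqn:phi} we have $\tau(\rho_J)\simeq\rho_J\otimes\psi^4$. So the
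irreducible representation $\rho_J\otimes\psi^{-1}$ is fixed by $\tau$, and
extends to a representation $\rho$ of $\Gal_\QQ$. By
Proposition~\ref{prop:J}(a), $\rho$ factors through $\Gamma$. Its determinant is
the cyclotomic character times either $\eps$ or $\eps\chi_{-7}$. By
Proposition~\ref{prop:J}(b), $\rho$ and $\rho_f$ have the same characteristic
polynomial at $\Frob_2=\Frob_\frakp$, and also at $\Frob_3^2=\Frob_{(3)}$. Thus
\begin{equation}\label{eqn:tr3}
(\tr\rho(\Frob_3))^2=\tr\rho(\Frob_3^2)+2\det\rho(\Frob_3)=(-3\pm6)\,\eps(3),
\end{equation}
with the plus sign exactly when $\det\rho$ is odd.

The reduction of $\rho$ is reducible on $\Gal_K$. If it were irreducible, it
would be induced from $K$ and have trace zero at $\Frob_3$, contrary to
\eqref{eqn:tr3}. So it is reducible; let $\eta$ be the ratio of its two
characters. By \eqref{eqn:ratios}, $\eta(3)^6=1$ and $\eta(2)$ has order $6$, so
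Lemmas~\ref{lem:char}(b) and~\ref{lem:H1} apply to $\eta^{\pm1}$. Ribet's lemma
\cite[Proposition~2.1]{Ribet76} says that an irreducible, residually reducible
representation of dimension two has a lattice with nonsplit reduction. By
Lemma~\ref{lem:H1}, $\eta$ must then be odd, so $\det\rho$ is odd.

Now \eqref{eqn:tr3} gives $\tr\rho(\Frob_3)=\pm a_3$. After twisting $\rho$ by
$\chi_{-7}$ if necessary, Proposition~\ref{prop:rigid} applies. Hence
$\rho_J\simeq\rho_f|_{\Gal_K}\otimes\psi$, which gives
$L_\frakq(J,T)=L_\frakq(F,T)^2$ for all $\frakq\nmid35$. The curve and its
Jacobian have the same $H^1$, hence the same Euler factors. The assertions about
endomorphisms are in Propositions~\ref{prop:QM} and~\ref{prop:J}.
\end{proof}

\section{Twisting the eightfold}\label{sec:twist}

Write $\psi(g)=\zeta_8^{n(g)}$ for $g\in\Gal_K$. If $\gamma$ is an automorphism
of order $8$ of an abelian variety over $K$, the twist by $\psi$ relative to
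$\gamma$ has the same Tate module, with $g$ acting as $\gamma^{n(g)}g$.

\begin{proof}[Proof of Theorem~\textup{A(c)}]
The label of $G$ was found in Section~\ref{sec:char}. The element $m=2i+\sqrt3$
satisfies $m\,\sigma_{17}(m)=-7$. So by \eqref{eqn:xi},
$\iota=m^{-1}\xi_{-7}$ is an involution defined over $K$. It commutes with
$\zeta_8$, anticommutes with $\sqrt3$, and satisfies $\tau(\iota)=-\iota$. The
order $\ZZ[\zeta_{24}]+\ZZ[\zeta_{24}]\iota$ is thus stable under $\Gal_\QQ$.
Applying it to $\prod_\ell T_\ell A_f$ gives a Galois-stable lattice containing
the original one with finite index, and hence a $\QQ$-isogenous variety on which
the order acts. Take this variety as $A_f$. Then $\End(A_f)=\ZZ[\zeta_{24}]$,
and $\gamma=\zeta_8\iota$ is an automorphism of $(A_f)_K$ of order $8$.

First let $A''$ be the twist of $(A_f)_K$ relative to $\zeta_8$. For
$\frakq\nmid35$, the $(M_f\otimes\QQ_5)$-linear trace of $\Frob_\frakq$ on
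$V_5A''$ is $\psi(\frakq)a_\frakq(f_K)=a_\frakq(F)$. Its $\QQ_5$-linear trace is
therefore $8a_\frakq(F)$. By part (b) and Faltings' isogeny theorem,
$A''\sim J_F^4$.

Both $\iota$ and $\sqrt3$ commute with $\zeta_8$, so they act on $A''$ over $K$.
The involution $\iota$ splits $A''$ up to isogeny into a plus part and a minus
part, which $\sqrt3$ exchanges. As $J_F$ is simple, each part is isogenous to
$J_F^2$. Replacing $\zeta_8$ by $\gamma$ leaves the Galois action on the plus
part unchanged, and multiplies that on the minus part by
$(-1)^{n(g)}=\psi^4(g)$. So the twist relative to $\gamma$ is isogenous to
$J_F^2\times J_G^2$.
\end{proof}

The following remarks explain the two choices in Theorem~A(c). They are not used
above.

\begin{remark}\label{rmk:aut}
The automorphism cannot be taken in $\End(A_f)$. If it were, the field $M_f$ of
degree $8$ would act on the twist. Since $J_F\not\sim J_G$, it would then embed
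in $\End(J_F^2)\otimes\QQ=\M_2(B)$, which is impossible. As we saw, the
automorphism $\zeta_8$ gives $J_F^4$. The twist in \cite[\S6]{CDPSV} is taken
relative to a central automorphism, and should be amended accordingly.
\end{remark}

\begin{remark}\label{rmk:optimal}
Nor can $A_f$ be taken to be the optimal quotient of $J_1(1225)$. The relation
$\sigma_{17}(f)=f\otimes\chi_{-7}$ shows that the $a_n$ generate only
$\ZZ[\zeta_8,\sqrt3]$. Over $K$, the mod $2$ representation of $f$ cuts out the
normal closure of $L$, so it is irreducible and ramified at $2$. It therefore
occurs with multiplicity one in $J_1(1225)$ \cite[\S2]{Buzzard}. It follows that
the $2$-adic Tate module of the optimal quotient is free over
$\ZZ[\zeta_8,\sqrt3]\otimes\ZZ_2$, so $\zeta_3$ does not preserve it.
\end{remark}

\end{document}
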